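\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\ld}{\underline{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qm}{\mathord{?}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Bounds for Unavoidable Anti-Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-anti-power is a word made of $k$ pairwise different blocks of equal length. Fici, Restivo, Silva and Zamboni proved that if few prefixes of an infinite word are $k$-anti-powers, then some word of length $O(k^3)$ occurs in it with arbitrarily large exponent. We lower this length to $O(k^2\log\log k)$, under a weaker hypothesis, and we show that this order is optimal. We then study the least length $N(l,k)$ that forces an $l$-power or a $k$-anti-power, previously known to lie between constant multiples of $lk$ and $lk^4$. We determine it within a factor $\log k$ for all $l$ and $k$, and we show that its exact order is $k^4\log\log k+lk^2$ when $l\ge k\log\log k$. If the anti-power has to be a prefix, the exact order is $lk^3\log\log k$ for all $l\ge k$. We also disprove a conjecture of Fleischer, Riasat and Shallit.
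\end{abstract}

\section{Introduction}

Once a regularity is known to be unavoidable, Ramsey theory asks for how long it can be avoided. In words, the classical regularity is the \emph{$l$-power} $u^l$, with $u$ non-empty, and Thue showed that it can be avoided forever. Fici, Restivo, Silva and Zamboni~\cite{FRSZ} paired it with an opposite notion. A \emph{$k$-anti-power} is a concatenation of $k$ pairwise different words of the same length, its \emph{blocks}; an example with $k=4$ is $001\cdot010\cdot011\cdot100$. They proved that no infinite word avoids both $l$-powers and $k$-anti-powers.

Their main result is more precise. Let $\AP(x,k)$ be the set of $m$ for which the prefix of $x$ of length $km$ is a $k$-anti-power, and let $\ld$ denote lower density. Call a non-empty word $u$ \emph{unbounded} in $x$ if all its powers are factors of $x$. By \cite[Theorem~4]{FRSZ}, if $\ld(\AP(x,k))<(1+\binom k2)^{-1}$, then $x$ has an unbounded word of length at most $(k-1)\binom k2$. Burcroff~\cite{Bur} pointed out that the alphabet must be finite for this to hold.

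Our first theorem gives the optimal order of this length. Throughout the paper $k\ge3$ and
\[L=\log\log k.\]
The constants implied by $\ll$, $\gg$, $\asymp$ and $O$ are absolute unless a subscript says otherwise.

\begin{theorem}\label{thm:inf}
There is a constant $c>0$ such that the following hold, where $x$ denotes an infinite word over a finite alphabet.
\begin{enumerate}
\item[(i)] If $\ld(\AP(x,k))<c/L$, then $x$ has an unbounded word of length $O(k^2L)$.
\item[(ii)] There is a binary word $x$ with $\AP(x,k)=\emptyset$ in which every unbounded word has length $\gg k^2L$.
\item[(iii)] If $\ld(\AP(x,k))<1-\eta$ with $\eta>0$, then $x$ has an unbounded word of length $\ll_\eps(k^2/\eta)^{1+\eps}$, for every $\eps>0$.
\end{enumerate}
\end{theorem}

By (iii), $\AP(x,k)$ has density one when $x$ has no unbounded word. This qualitative statement is announced in the introduction of~\cite{FRSZ}, although the theorem proved there has the smaller threshold quoted above.

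There are two finite versions of the problem. Let $N(l,k)$ be the least $n$ such that every word of length $n$, over any alphabet, contains an $l$-power or a $k$-anti-power. Let $N^*(l,k)\ge N(l,k)$ be the least $n$ such that every word of length $n$ contains an $l$-power or \emph{begins} with a $k$-anti-power. The bounds $k^2-1\le N(k,k)\le k^3\binom k2$ of~\cite{FRSZ} were improved in~\cite{Bur} to
\[2k^2-2k\le N(k,k)\le (k^3-k^2+k)\tbinom k2\qquad(k>3).\]
Both upper bounds are really bounds on $N^*$. The best general upper bound was $O(lk^4)$; see \cite{Ria,FRS}. Fleischer, Riasat and Shallit~\cite{FRS} proved that $N(l,k)\ge(2k-4)l$ for $l\ge\max(k-1,4)$. They conjectured that $N(l,k)\le(2k-4)l+f(k)$ for binary words and some function $f$, and they asked for an upper bound below the fourth power of $k$. For the Thue--Morse word and some other morphic words, anti-powers with blocks of length $O(k)$ are known to exist~\cite{Def,BD}.

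\begin{theorem}\label{thm:prefix}
For all $l\ge2$ we have $lk^3L\ll N^*(l,k)\ll lk^3\log k$. If $l\ge k^\eps$, then $N^*(l,k)\ll_\eps lk^3L^5$. If $l\ge k$, then
\[N^*(l,k)\asymp lk^3\log\log k.\]
\end{theorem}

\begin{theorem}\label{thm:factor}
For all $l\ge2$ we have
\[k^3\min(l,kL)+lk^2\ \ll\ N(l,k)\ \ll\ k^3\min(l\log k,\,kL)+lk^2.\]
In particular $k^4\ll N(k,k)\ll k^4\log\log k$, and for $l\ge k\log\log k$,
\[N(l,k)\asymp k^4\log\log k+lk^2.\]
\end{theorem}

For $l\ge3$, the lower bounds in both theorems are witnessed by binary words. The conjecture of~\cite{FRS} fails for every $k\ge6$ (Proposition~\ref{prop:slope}).

Section~\ref{sec:upper} contains the upper bounds. As in~\cite{FRSZ}, we use the fact that nearby occurrences of a long word force a short period. Instead of comparing consecutive block lengths, we list the distances at which long factors recur, and we sieve for a block length dividing none of them. Section~\ref{sec:lower} contains the constructions. The factor $\log\log k$ has the same source on both sides: it is the reciprocal of the density of the integers with no prime factor below a power of $\log k$.

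\section{Preliminaries}

Positions in a word start at $0$, and $x[i,j)$ is the factor occupying positions $i,\dots,j-1$. We use two classical facts~\cite{Lot}. There is an infinite square-free word on three letters (Thue). A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ (Fine and Wilf).

Every $(k+1)$-anti-power begins with a $k$-anti-power. Hence it suffices to prove our upper bounds for large $k$. The same holds for the lower bounds, since the words $0^{l-1}$ and $0^\omega$ settle the case of bounded $k$. \emph{So we assume that $k$ is sufficiently large}, except in Lemma~\ref{lem:binary} and Proposition~\ref{prop:slope}.

From number theory we use the estimates of Chebyshev and Mertens, the bound $\tau(q)\ll_\eps q^\eps$ on the number of divisors, and the bound $q/\varphi(q)\ll\log\log(q+2)$. We also use the fundamental lemma of the sieve \cite[Theorem~2.5]{HR}: if $Z\ge2$ and $\log M/\log Z$ is large enough, then $\gg M/\log Z$ integers of $[M,2M)$ have no prime factor $p\le Z$.

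Only the bound $lk^3L^5$ needs more. Let $\Delta(n)$ be the largest number of divisors of $n$ in an interval $(\exp(t),\exp(t+1)]$. It satisfies $\Delta(ab)\le\tau(a)\Delta(b)$. The theorem of Nair and Tenenbaum~\cite{NT} (see also~\cite{Hen}), applied to a linear polynomial, therefore gives
\[\sum_{0\le j<X}\Delta(a+qj)\ll_A X\prod_{p\le X,\ p\nmid q}\Big(1-\frac1p\Big)\sum_{n\le X}\frac{\Delta(n)}n\]
for large $X$ and coprime positive integers $a,q\le X^A$. Koukoulopoulos and Tao~\cite{KT} proved that $\sum_{n\le X}\Delta(n)\ll X(\log\log X)^{11/4}$. Under the same conditions it follows that
\begin{equation}\label{eq:delta}
\sum_{0\le j<X}\Delta(a+qj)\ll_A X(\log\log X)^{15/4}.
\end{equation}

Our constructions use eleven letters. The next lemma makes them binary at the cost of a constant factor in $k$.

\begin{lemma}\label{lem:binary}
There is an injective morphism $\psi$ from an alphabet of eleven letters to $\{0,1\}^*$, with all images of letters of the same length $r$, such that:
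\begin{enumerate}
\item[(a)] if $l\ge3$ and $w$ contains no $l$-power, then $\psi(w)$ contains no $l$-power;
\item[(b)] if no factor (prefix) of $w$ is a $k$-anti-power, then no factor (prefix) of $\psi(w)$ is an $rk$-anti-power;
\item[(c)] if $u$ is unbounded in $\psi(w)$, then $w$ has an unbounded word of length $|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Brandenburg~\cite{Bra} constructed a uniform cube-free morphism from any finite alphabet to $\{0,1\}^*$; such a morphism is injective. Wlazinski~\cite{Wla} proved that a uniform cube-free morphism preserves $l$-power-freeness for all $l\ge4$. This gives (a).

For (b), take $rk$ consecutive blocks of length $m$ in $\psi(w)$, starting at position $p$. For $0\le i<k$, block number $ir$ lies at offset $p\bmod r$ inside the image of $w[\lfloor p/r\rfloor+im,\lfloor p/r\rfloor+(i+1)m)$. Two of these $k$ factors of $w$ are equal, so two of the blocks are equal.

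For (c), some conjugate of $u^r$ has arbitrarily high powers starting at multiples of $r$. This conjugate is the image of a word of length $|u|$, which is unbounded in $w$ by injectivity.
\end{proof}

\section{Unavoidability of anti-powers}\label{sec:upper}

In this section $s$ is a positive integer, $M=5s$ and $n=10k$. We consider a word $x$ of length at least $ns=2kM$ and a real number $Q$ such that
\begin{equation}\label{eq:H}
\text{no factor of $x$ of length $2s$ has a period at most $Q$.}
\end{equation}
An integer $m\in[M,2M)$ is \emph{bad} if $m\notin\AP(x,k)$.

\begin{lemma}\label{lem:dist}
There are integers $n_q\ge0$ with $\sum_qn_q\le n$, and a family of at most $n^2$ sets of positive integers smaller than $ns$, with the following properties.
\begin{enumerate}
\item[(a)] Each member is a singleton, or the intersection of an interval of length $s$ with a residue class modulo some $q$, where $Q<q<s$. At most $n_q^2$ members have modulus $q$.
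\item[(b)] If $m$ is bad, then $tm$ belongs to a member for some $t$ with $1\le t<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le a\le n-4$, put $w_a=x[as,(a+4)s)$, and let $\pi(a)$ be the least period of $x[(a+1)s,(a+3)s)$. Let $n_q$ be the number of $a$ with $\pi(a)=q$. For $a<b\le n-4$, let $D_{a,b}$ be the set of $d$ such that $w_a$ occurs at position $as+d$ and this position lies in $[bs,(b+1)s)$.

Let $m$ be bad, so that blocks number $i$ and $i+t$ of the prefix of length $km$ are equal for some $1\le t<k$. Since $m\ge5s$, block $i$ contains some $w_a$ in its defining position. Then $tm\in D_{a,b}$ for some $b>a$.

Suppose that $D_{a,b}$ has at least two elements. The difference of any two is a period of $w_a$ smaller than $s$. By the theorem of Fine and Wilf, it is a multiple of the least period $q$ of $w_a$. So $q<s$, and $D_{a,b}$ lies in one class modulo $q$. By the same theorem, every factor of $w_a$ of length $2s$ has least period $q$. The words defining $\pi(a)$ and $\pi(b)$ are such factors, whence $\pi(a)=\pi(b)=q>Q$.

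We enlarge each such $D_{a,b}$ to the whole of its residue class in $[(b-a)s,(b-a+1)s)$. Together with the singletons among the $D_{a,b}$, these sets form the required family.
\end{proof}

For a set of integers $\cM\subseteq[M,2M)$, let $F_q$ be the number of divisors of $q$ that divide some element of $\cM$.

\begin{lemma}\label{lem:count}
The number of bad elements of $\cM$ is at most
\[n^2k+2s\sum_{q>Q}\frac{n_q^2\min(F_q,k)}{q}.\]
\end{lemma}

\begin{proof}
A singleton accounts for at most $k$ values of $m$. Consider a member consisting of the integers of $[d_1,d_1+s)$ congruent to $d_0$ modulo $q$. Put $g=\gcd(d_0,q)$ and $T=(d_1+s)/M$.

Suppose that $tm$ is in this member, with $m\in\cM$ and $1\le t<k$. Then $1\le t<T$, so $d_1>4TM/5$ and $t>d_1/(2M)>2T/5$. Put $f=\gcd(t,q)$. We have $g=\gcd(tm,q)=f\gcd(m,q/f)$, so $g/f$ divides both $m$ and $q$. Hence $f$ takes at most $\min(F_q,k)$ values.

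For fixed $t$, the integer $m$ lies in an interval of length $s/t$ and in one class modulo $q/f$. This leaves at most $1+sf/(tq)$ choices. For fixed $f$, the sum of $f/t$ over the multiples $t$ of $f$ in $(2T/5,T)$ is at most $1+\log(5/2)<2$. Thus the member accounts for at most $k+2s\min(F_q,k)/q$ values of $m$. Now sum over the members.
\end{proof}

To make $F_q$ small we would like $\cM$ to be coprime to all the moduli, but this would cost a factor $\log k$ in density. We therefore sieve more severely for the moduli that occur often.

\begin{lemma}\label{lem:sieve}
If $M\ge k^2$, there is a set $\cM\subseteq[M,2M)$ with $|\cM|\gg M/L$ such that $F_q\le2n/n_q$ whenever $q\le k^4$ and $n_q>0$.
\end{lemma}

\begin{proof}
Let $Z=(\log k)^5$. We start from the $\gg M/L$ integers of $[M,2M)$ with no prime factor $p\le Z$. For $q\le k^4$, let $S_q$ be the set of divisors of $q$ with no such prime factor. Since $q$ has at most $6\log k$ prime factors,
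\[\sum_{h\in S_q}h^{-1/2}\le\exp\big(12Z^{-1/2}\log k\big)\le1+\frac1{\log k}.\]
For each $q\le k^4$ with $n_q>0$, put $H_q=(n/n_q)^2\ge1$ and delete the multiples of every $h\in S_q$ with $h>H_q$. The number of deleted integers is at most
\[\sum_q\ \sum_{h\in S_q,\ h>H_q}\frac{2M}h\le\frac{2M}{\log k}\sum_qH_q^{-1/2}\le\frac{2M}{\log k}.\]
So the remaining set $\cM$ has $\gg M/L$ elements. Finally,
\[F_q\le|\{h\in S_q:h\le H_q\}|\le H_q^{1/2}\sum_{h\in S_q}h^{-1/2}\le 2n/n_q.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $C$ such that, if \eqref{eq:H} holds with $Q\ge Ck^2L$ and $s\ge Ck^3L$, then $|\AP(x,k)\cap[M,2M)|\gg M/L$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:count} to the set of Lemma~\ref{lem:sieve}, separating the moduli $q\le k^4$ from the others. The number of bad elements is at most
\[n^2k+\frac{4sn^2}Q+\frac{2sn^2}{k^3}\ll\frac M{CL}+\frac Mk.\]
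For large $C$ this is at most $|\cM|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(i) and (iii)]
Suppose that $x$ has no unbounded word of length at most $Q$. There are finitely many words of such length, so \eqref{eq:H} holds for all large $s$.

If $Q=Ck^2L$, Proposition~\ref{prop:key} gives $\ld(\AP(x,k))\gg1/L$. This proves (i).

For general $Q$, apply Lemma~\ref{lem:count} to all the integers of $[M,2M)$, using $F_q\le\tau(q)$, and let $s$ run through the powers of two. The complement of $\AP(x,k)$ then has upper density
\[\ll k^2\max_{q>Q}\frac{\tau(q)}q\ll_\eps k^2Q^{-1/(1+\eps)}.\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:prefix}]
Let $x$ have length $10ks$ and contain no $l$-power. Then \eqref{eq:H} holds with $Q=2s/l$. We must find an $m\in[M,2M)$ that is not bad.

If $l\ge k$, take $s=l\lceil Ck^2L\rceil$ and apply Proposition~\ref{prop:key}. This gives all three upper bounds in that range.

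Now let $l\le k$. Each member of the family in Lemma~\ref{lem:dist} has at most $l$ elements. Take $s=\lceil C'lk^2\log k\rceil$ with $C'$ a large constant. The members contain at most $n^2l$ integers in all. Each is smaller than $M^2$, so it has at most one prime factor in $[M,2M)$. That interval contains $\gg M/\log k$ primes, which exceeds $n^2l$ if $C'$ is large. Hence one of these primes is not bad. (Separating integers by a prime modulus is a standard device in hashing~\cite{FKS}.)

Finally let $k^\eps\le l\le k$. Take $s=\lceil lk^2L^5\rceil\le k^4$, and take $\cM$ from Lemma~\ref{lem:sieve}. Each member is contained in a set $\{g(a+q'j):0\le j<l\}$ with $\gcd(a,q')=1$ and $a,q'\le k^5$. Here $gq'$ is its modulus $q$, and we put $q=1$ for a singleton.

Suppose that $m\in\cM$ divides $g(a+q'j)$. Then $h=\gcd(m,g)$ takes at most $F_q$ values, and $m/h$ is a divisor of $a+q'j$ in $[M/h,2M/h)$. By \eqref{eq:delta}, the member accounts for $\ll_\eps F_q\,lL^{15/4}$ bad elements of $\cM$. The sum of $F_q$ over all members is at most $n^2+\sum_q2nn_q\le3n^2$. So the number of bad elements is $\ll_\eps lk^2L^{15/4}$, while $|\cM|\gg lk^2L^4$. This suffices when $k$ is large in terms of $\eps$.
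\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:factor}]
Since $N\le N^*$, it remains to show that $N(l,k)\ll k^4L+lk^2$. Put $Q=\lceil Ck^2L\rceil$ and $s=kQ+lk$, and let $x$ have length $10ks$. If \eqref{eq:H} holds, Proposition~\ref{prop:key} provides a $k$-anti-power.

Otherwise some factor of length $2s$ has least period $q\le Q$. If $q<k$, it contains an $l$-power. If $q\ge k$, then, as observed in~\cite{Bur}, its prefix of length $k(q+1)$ is a $k$-anti-power: the blocks begin with $k$ different conjugates of a primitive word.
\end{proof}

\section{Avoiding powers and anti-powers}\label{sec:lower}

The term $lk^2$ comes from a variant of the construction in~\cite{FRS}, with period about $k/2$ in place of period $2$.

\begin{proposition}\label{prop:slope}
For $l\ge k\ge4$ there is a binary word of length at least $\lfloor k^2/4\rfloor(l-1)$ with no $l$-power and no $k$-anti-power.
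\end{proposition}

\begin{proof}
Put $q=\lfloor k/2\rfloor$, $r=\lceil k/2\rceil-1$ and $u=0^{q-1}1$, and consider $(u^{l-1}1)^ru^{l-1}$. Among consecutive blocks of equal length, at most $r$ contain one of the inserted letters $1$. The others are factors of $u^\omega$ and take at most $q$ values. Since $q+r<k$, there is no $k$-anti-power.

Suppose that $w^l$ is a factor. The word $11$ occurs only $r<l-1$ times, so $ww$ does not contain it. Thus $w^l$ is a factor of $1u^{l-1}$, which has exactly $l$ ones and does not contain $0^l$. This forces $w^l=1u^{l-1}$. Then $w$ begins and ends with $1$, so $ww$ contains $11$, a contradiction.
\end{proof}

Since $\lfloor k^2/4\rfloor>2k-4$ for $k\ge6$, this disproves the conjecture of~\cite{FRS}.

For the other lower bounds we arrange that, for each block length $m$, a long factor recurs at a distance divisible by $m$. The next lemma shows that a sparse set of distances is enough.

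\begin{lemma}\label{lem:arith}
There are positive integers $W\le k^{1/4}$ and $K\in[k/1000,k/500]$, a number $\gamma>1$ with $\gamma\gg L$, and a union $\cG$ of $W/\gamma$ residue classes modulo $W$, with the following property. For every $m\ge1$ there is $d\in\cG$ with $m/2<d\le m$ and $m\mid Kd$.
\end{lemma}

\begin{proof}
Let $Z=\sqrt{\log k}$. For each odd prime $p\le Z$, let $p^*$ be the least power of $p$ with $p^*\ge Z^2$. The product $W$ of the $p^*$ is at most $Z^{3Z}\le k^{1/4}$. Let $K$ be a multiple of $W$ in the stated range. Let $\cG$ consist of the integers that are coprime to $W$ or divisible by some $p^*$. Its density is at most $\prod_{2<p\le Z}(1-1/p)+1/Z\ll1/L$.

If some $p^*$ divides $m$, take $d=m$. Otherwise $m/h$ is coprime to $W$, where $h=\gcd(m,W)$. Choose $a$ with $h/2<2^a\le h$, and take $d=2^am/h$. Then $d$ is coprime to $W$, and $Kd=2^a(K/h)m$.
\end{proof}

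We fix $W$, $K$, $\gamma$ and $\cG$. For each $m$ we fix one such $d$ and call it the \emph{companion} of $m$.

A \emph{template} is a word $y$ over $\{0,1,2,3,\#,\qm\}$. An \emph{echo} of shift $d$ and size $\mu$ is a pair of occurrences in $y$ of the same $\qm$-free word of length at least $\mu$, the second starting $d$ positions after the first. The echo lies in an interval if both occurrences do.

From $y$ we build a word $\Phi(y)$ on eleven letters in two steps. First replace the successive symbols $\qm$ by the successive letters of an infinite square-free word on three new letters. Then insert after every letter a fixed square-free word $v$ of length $K-1$ on three further letters. The letters of $\Phi(y)$ at positions divisible by $K$ are its \emph{template letters}. A block of $\Phi(y)$ is \emph{clean} if it contains no template letter other than $0$.

\begin{lemma}\label{lem:phi}
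\begin{enumerate}
\item[(a)] If $u^j$ is a non-empty factor of $\Phi(y)$ and $j\ge2$, then $y$ has a $\qm$-free factor $\bar u^j$ with $|u|=K|\bar u|$.
\item[(b)] Let $d$ be the companion of $m$. A factor of $\Phi(y)$ of length $km$ that contains the image of an echo of shift $d$ and size $4d/K$ is not a $k$-anti-power.
\item[(c)] Among any $K+1$ clean blocks of the same length, two are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $v$ is square-free, $u$ contains a template letter, and so $K$ divides $|u|$. Erasing the letters of $v$ gives a power $\bar u^j$. If $\bar u$ contained a letter that replaced a $\qm$, erasing all other letters would give a square in a square-free word.

(b) The image of the first occurrence has length at least $4d>2m$, so it contains a whole block. Its translate by $Kd$, a multiple of $m$, is another block, equal to the first.

(c) Clean blocks are factors of $(0v)^\omega$, which has period $K$.
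\end{proof}

Given positive integers $q,e,G$, let $z$ be the following word of length $q$. It has $\#$ at position $0$, the successive letters of a square-free word over $\{1,2,3\}$ at positions $G,2G,\dots$, and $0$ elsewhere. We call $z^e\qm$ a \emph{patch}.

Consider a factor $w^j$ of $0^{G-1}z^e$ with $j\ge2$. If $w$ contains $\#$, then $j\le e$ and $q$ divides $|w|$. If not, erasing the zeros shows that $w^j$ consists of zeros, so that $j<G$. Hence
\begin{equation}\label{eq:free}
0^{G-1}z^e\text{ contains no $l$-power if $e<l$ and $G\le l$.}
\end{equation}

The next lemma deals with one range of shifts. It adapts the familiar ``baby steps and giant steps'' way of covering an interval by differences.

\begin{lemma}\label{lem:gadget}
Put $\lambda=eq$, and let $\nu$ be the number of classes modulo $q$ that meet $\cG$. Suppose that $33\nu\lambda\le D\le D'$. Then there is an infinite template $Y$ with the following properties.
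\begin{enumerate}
\item[(a)] $Y$ consists of patches whose starting positions are at least $4\lambda$ apart, and of a background that has $\qm$ at the multiples of $G$ and $0$ elsewhere.
\item[(b)] For every $d\in\cG\cap[D,D']$, an echo of shift $d$ and size $\lambda/2$ lies in $[0,3D')$, and one lies in every interval of length $6D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $4\nu$ integers $c+j\lambda$, where $0\le j<4$ and $c\in[0,q)$ represents a class that meets $\cG$. Call them $c_0,\dots,c_{4\nu-1}$. Start a patch at the position $p_i\in[8\lambda i,8\lambda i+4\lambda)$ with $p_i\equiv-c_i\pmod{4\lambda}$.

Let $\Pi\le3D'$ be the least multiple of $4\lambda$ that is at least $2D'$. Start a patch also at every multiple of $4\lambda$ in $[32\nu\lambda,\Pi)$. Repeat this arrangement of patches with period $\Pi$, and fill in the background. Then (a) holds.

Given $d$, let $c=d\bmod q$, and let $d'$ be an element of $c+\lambda\mathbb Z$ nearest to $d$. Then $d'\equiv c_i\pmod{4\lambda}$ for some $i$, so $p_i+d'$ is a multiple of $4\lambda$. It lies in $[32\nu\lambda,\Pi)$, because $32\nu\lambda\le D-\lambda/2$ and $p_i+d'<32\nu\lambda+D'\le 2D'$. Thus $z^e$ occurs at both $p_i$ and $p_i+d'$. Since $d-d'$ is a multiple of $q$ and $|d-d'|\le\lambda/2$, these two occurrences contain an echo of shift $d$ and size $\lambda/2$. It lies in $[0,\Pi)$ and recurs in every period, which gives (b).
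\end{proof}

We always have $\nu\le q$, and $\nu=q/\gamma$ when $W\mid q$. By (a), every $\qm$-free factor of $Y$ is a factor of $0^{G-1}z^e$.

\subsection*{Avoiding anti-power prefixes}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:prefix}]
Let $G=1$. Let $q^*$ be the largest multiple of $W$ with $q^*/\gamma\le K/10^4$, so that $q^*\gg kL$. Let $D$ run through the powers of two for which $\mu=16D/K$ lies in $(1,(l-1)q^*]$. The largest of them, $D^*$, satisfies $D^*\gg lk^2L$.

For each $D$, put $e=\min(l-1,\lceil\mu\rceil)$. Let $q=\lceil\mu/e\rceil$ if $\mu/e\le W$, and otherwise let $q$ be the least multiple of $W$ that is at least $\mu/e$. In all cases
\begin{equation}\label{eq:par}
\mu\le\lambda\le2\mu\qquad\text{and}\qquad\nu\le K/10^4,
\end{equation}
so $33\nu\lambda\le D$. Apply Lemma~\ref{lem:gadget} with $D'=2D$, and let $y_D$ consist of the first $6D$ letters of $Y$ followed by $\qm$. Let $y$ be the concatenation of the $y_D$ in increasing order of $D$, followed by $\qm^\omega$. By \eqref{eq:free} and Lemma~\ref{lem:phi}(a), the word $x=\Phi(y)$ contains no $l$-power.

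We claim that no $m\le D^*$ belongs to $\AP(x,k)$. If $m\le K/4$, the prefix of length $km$ contains at most $k/4+1$ template letters. So more than $K$ of its blocks are clean, and Lemma~\ref{lem:phi}(c) applies.

If $m>K/4$, let $d$ be its companion and let $D$ be the largest power of two with $D\le d$. Then $K/16<D\le D^*$. The word $y_D$ contains an echo of shift $d$ and size $\lambda/2\ge8D/K\ge4d/K$. It ends before position $14D$ of $y$, and $14KD\le km$. So Lemma~\ref{lem:phi}(b) applies.

Therefore $N^*(l,k)>kD^*\gg lk^3L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(ii)]
We repeat the construction with all powers of two $D>K/16$. For $\mu\le q^*$ we use the parameters for $l=2$, so that $e=1$. For $\mu>q^*$ we take $q=q^*$ and $e=\lceil\mu/q^*\rceil$. Then \eqref{eq:par} still holds, and the same argument gives $\AP(x,k)=\emptyset$.

Every $\qm$-free square $\bar u^2$ in $y$ lies in a patch with $q=q^*$, so $q^*$ divides $|\bar u|$. By Lemma~\ref{lem:phi}(a), every unbounded word of $x$ has length at least $Kq^*\gg k^2L$. To obtain a binary word, carry out the construction for $\lfloor k/r\rfloor$ in place of $k$ and apply Lemma~\ref{lem:binary}.
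\end{proof}

\subsection*{Avoiding anti-powers at every position}

Different ranges of shifts can no longer be given different parts of the word, so we interleave them. For $j\ge0$, let $U_j$ be the set of non-negative integers whose $j$ lowest digits in base $6$ are in $\{0,1,3\}$ and whose next digit is in $\{2,4,5\}$. These sets are pairwise disjoint, and $U_j$ has period $6^{j+1}$. Every residue modulo $6$ is a difference of two elements of $\{0,1,3\}$, and also of two elements of $\{2,4,5\}$. Choosing the digits of $r$ one at a time from the lowest, we obtain:
\begin{equation}\label{eq:cover}
\text{for every $h\ge0$ there is $r\in U_j\cap[0,6^{j+1})$ with $r+h\in U_j$.}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:factor}]
By Proposition~\ref{prop:slope}, it suffices to show that $N(l,k)\gg k^3\min(l,kL)$.

\medskip\noindent\emph{Parameters.}
Let $\delta>0$ be a small absolute constant, and put $G=l$. Let $q_0$ be the largest multiple of $W$ not exceeding $\delta K\min(l,\gamma)$, and put
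\[e=\max\big(1,\lfloor\min(l/\gamma,\delta K)\rfloor\big),\qquad\lambda_0=eq_0,\qquad\Lambda=10\lambda_0.\]
Treating the cases $l\le\gamma$ and $l>\gamma$ separately, we find
\[e<l,\qquad e\le\delta K,\qquad k\min(l,kL)\ll_\delta\lambda_0\le\delta Kl.\]
Put $M_b=K\lambda_0/(8\cdot36^b)$, and let $B\ge0$ be the largest integer with $M_{B+1}\ge3600\Lambda$. For $0\le b\le B$, let $q_b$ be the least multiple of $W$ that is at least $q_0/36^b$, and let $\lambda_b=eq_b$. Then
\begin{equation}\label{eq:lam}
8M_b/K\le\lambda_b\le\lambda_0.
\end{equation}
Let $j=2b$ if $b\le B-b$, and $j=2(B-b)+1$ otherwise. Put $T_b=U_j$ and $R_b=6^{j+1}$. The sets $T_b$ are pairwise disjoint, and $R_b\le36^{1+\min(b,B-b)}$. Hence
\begin{equation}\label{eq:R}
R_b\le36^{b+1}\qquad\text{and}\qquad M_{b+1}\ge100R_b\Lambda.
\end{equation}

\medskip\noindent\emph{The word.}
Let $Y_b$ be the template given by Lemma~\ref{lem:gadget} for $q=q_b$, $D=M_{b+1}/(20R_b)$ and $D'=M_b/(5R_b)$. To check the hypothesis of the lemma, note that
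\[\nu\lambda_b=\frac{eq_b^2}\gamma\le\frac{2\delta K\lambda_0}{36^{2b}}+\frac{2W^2\lambda_0}{q_0}.\]
By \eqref{eq:R}, the first term is $O(\delta D)$, and $D\ge50\lambda_0$. Moreover $W^2/q_0\to0$ as $k\to\infty$. So $33\nu\lambda_b\le D$ for small $\delta$ and large $k$.

Divide the positions of a new template $y$ into \emph{slots} $[\sigma\Lambda,(\sigma+1)\Lambda)$, for $\sigma\ge0$. If $\sigma\in T_b$, fill slot $\sigma$ with
\[Y_b[i\lambda_0,\,i\lambda_0+\Lambda),\qquad\text{where }i=\lfloor\sigma/R_b\rfloor.\]
Fill the remaining slots with $Y_0[0,\Lambda)$. Finally, change the first letter of every slot to $\qm$. By \eqref{eq:free} and Lemma~\ref{lem:phi}(a), the word $x=\Phi(y)$ contains no $l$-power.

We show that no factor of $x$ of length $km$, with $m\le M_0$, is a $k$-anti-power. This will give $N(l,k)>\lfloor kM_0\rfloor\gg k^3\min(l,kL)$. Fix such a factor. Call its first $500K$ blocks the \emph{window}, and let $d$ be the companion of $m$.

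\medskip\noindent\emph{Case 1: $M_{b+1}<d\le M_b$ for some $b\le B$.}
Write $R=R_b$, and $d=h\Lambda+\theta$ with $h$ an integer and $|\theta|\le5\lambda_0$. By \eqref{eq:cover}, choose $r\in T_b\cap[0,R)$ with $r+h\in T_b$. Put
\[h'=\lfloor(r+h)/R\rfloor,\qquad d'=h'\lambda_0+\theta.\]
For every $i\ge0$, the slots $iR+r$ and $iR+r+h$ display the factors of $Y_b$ starting at $i\lambda_0$ and $(i+h')\lambda_0$. Since $W\mid\lambda_0$, we have $d'\equiv d\pmod W$, so $d'\in\cG$. Also $|d'-d/(10R)|\le6\lambda_0$, while $d/(10R)\ge100\lambda_0$ by \eqref{eq:R}. Hence $d'\in[D,D']$.

The window contains the image of an interval of $y$ of length at least $498d$. Since $(h+1)\Lambda\le2d$, the indices $i$ for which both slots lie in this interval form a range $[i_1,i_2]$ of at least $496d/(R\Lambda)-1$ integers. So the interval $[(i_1+6)\lambda_0,(i_2+1)\lambda_0)$ has length at least $49d/R\ge6D'$. It therefore contains an echo of $Y_b$ of shift $d'$ and size $\lambda_b/2$. We may assume that the two occurrences have length at most $\lambda_0$. Let the first one start at $p$.

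Take $i=\lfloor p/\lambda_0\rfloor-1$ if $\theta\ge0$, and $i=\lfloor p/\lambda_0\rfloor-6$ otherwise. Then $i\in[i_1,i_2]$. The two occurrences appear in the two slots at offsets $p-i\lambda_0$ and $p-i\lambda_0+\theta$, both of which lie in $[\lambda_0,7\lambda_0)$. They form an echo of $y$ of shift $h\Lambda+\theta=d$. By \eqref{eq:lam}, it has size $4d/K$, so Lemma~\ref{lem:phi}(b) applies.

\medskip\noindent\emph{Case 2: $d\le M_{B+1}$.}
Put $\mu=m/K$. Since $m<2M_{B+1}$, inequality \eqref{eq:lam} gives $\mu\le\lambda_b/144$ for all $b\le B$. The maximality of $B$ gives $m\ll\Lambda\le10\delta Kl$, with a constant independent of $\delta$. So $\mu\le l/100$ for small $\delta$.

The template letters in the window come from an interval of $y$ of length at most $501m$. This interval meets $O(1)$ slots, again independently of $\delta$. Let $J$ be its intersection with one slot, filled from $Y_b$, and let $w=|J|$. We count the blocks that contain a non-zero template letter from $J$.

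Call a patch starting at $p$ \emph{regular} if $[p,p+4\lambda_b)\subseteq J$. There are at most $w/(4\lambda_b)$ regular patches. The template letters of each meet at most $\lambda_b/\mu+2\le1.2\lambda_b/\mu$ blocks. So the regular patches account for at most $0.3w/\mu$ blocks.

At most two other patches meet $J$. Each has at most $e+1+(w/l+1)$ non-zero letters in $J$. The background and the first letter of the slot contribute at most $w/l+2$ more. Altogether these letters account for at most $3w/l+2e+6\le0.03w/\mu+2e+6$ blocks.

Summing over the slots, the number of blocks of the window that are not clean is at most $0.33\cdot501K+O(e)$. Since $e\le\delta K$, this is less than $499K$ for small $\delta$. More than $K$ blocks are therefore clean, and Lemma~\ref{lem:phi}(c) applies.
\end{proof}

For $l\ge3$, Lemma~\ref{lem:binary} turns the finite words constructed above into binary ones, with the same bounds up to constant factors.

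\section{Conclusions and open problems}

We have found the exact order of three quantities: the length of the unbounded word in the main theorem of~\cite{FRSZ}, the function $N^*(l,k)$ for $l\ge k$, and the function $N(l,k)$ for $l\ge k\log\log k$. In the remaining ranges our upper and lower bounds do not match. They differ by a factor $O_\eps(L^5)$ when $l\ge k^\eps$, and by a factor $O(\log k)$ in general.

For small $l$, we expect that $N^*(l,k)\asymp lk^3\log\log k$ still holds. By Lemma~\ref{lem:dist}, the case of bounded $l$ is close to a question about integers. If $A\subseteq[1,kM]$ has $k$ elements, and every integer in $[M,2M)$ divides a non-zero difference of two of them, must $M$ be $O(k^2\log\log k)$? Counting primes gives only $O(k^2\log k)$.

On the diagonal, we have shown that $N(k,k)/k^4$ lies between a positive constant and $O(\log\log k)$. We have not determined its order.

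Finally, for fixed $k$ and $l\to\infty$, the ratio $N(l,k)/l$ is eventually of order $k^2$. Does it converge, and is its limit asymptotic to a constant multiple of $k^2$?

\begin{thebibliography}{99}

\bibitem{BD} A. Berger, C. Defant, On anti-powers in aperiodic recurrent words, \emph{Adv. in Appl. Math.} 121 (2020), 102104.

\bibitem{Bra} F.-J. Brandenburg, Uniformly growing $k$-th power-free homomorphisms, \emph{Theoret. Comput. Sci.} 23 (1983), 69--82.

\bibitem{Bur} A. Burcroff, $(k,\lambda)$-anti-powers and other patterns in words, \emph{Electron. J. Combin.} 25 (2018); arXiv:1807.07945.

\bibitem{Def} C. Defant, Anti-power prefixes of the Thue--Morse word, \emph{Electron. J. Combin.} 24(1) (2017), P1.32.

\bibitem{FRSZ} G. Fici, A. Restivo, M. Silva, L. Q. Zamboni, Anti-powers in infinite words, \emph{J. Combin. Theory Ser. A} 157 (2018), 109--119.

\bibitem{FRS} L. Fleischer, S. Riasat, J. Shallit, New bounds on antipowers in words, \emph{Inform. Process. Lett.} 164 (2020); arXiv:1912.08147.

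\bibitem{FKS} M. L. Fredman, J. Koml\'os, E. Szemer\'edi, Storing a sparse table with $O(1)$ worst case access time, \emph{J. ACM} 31 (1984), 538--544.

\bibitem{HR} H. Halberstam, H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Hen} K. Henriot, Nair--Tenenbaum bounds uniform with respect to the discriminant, \emph{Math. Proc. Cambridge Philos. Soc.} 152 (2012), 405--424.

\bibitem{KT} D. Koukoulopoulos, T. Tao, An upper bound on the mean value of the Erd\H{o}s--Hooley Delta function, \emph{Proc. Lond. Math. Soc.} 127 (2023); arXiv:2306.08615.

\bibitem{Lot} M. Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.

\bibitem{NT} M. Nair, G. Tenenbaum, Short sums of certain arithmetic functions, \emph{Acta Math.} 180 (1998), 119--144.

\bibitem{Ria} S. Riasat, \emph{Powers and Anti-Powers in Binary Words}, Master's thesis, University of Waterloo, 2019.

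\bibitem{Wla} F. Wlazinski, A uniform cube-free morphism is $k$-power-free for all integers $k\ge4$, \emph{RAIRO Theor. Inform. Appl.} 51 (2017), 205--216.

\end{thebibliography}

\end{document}
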